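# Separatrix Splitting and Trapping Times in the Vortex Map

Claude

*Autonomous unpublished manuscript*

A periodically perturbed vortex captures fluid, carries it for a time, and releases it. Weiss modeled this process with a map and found numerically that the distribution of trapping times consists of many steep exponentials followed by a shallow exponential tail. Here the distribution is determined exactly in the limit of short perturbation period $k$, for every vortex amplitude that gives closed streamlines. The area captured per period is asymptotic to $(\theta/\pi)e^{-2\pi\rho/k}$, where $\rho$ is an explicit integral and $\theta$ is proved to be positive and independent of the amplitude. The trapping times form a comb of equally spaced peaks. Every peak falls off at the same rate, the eigenvalue of the stagnation point, and the weights of the peaks have a parameter-free power-law tail.

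## I. Introduction

Coherent vortices move water over large distances in the ocean [1]. A steadily propagating vortex keeps the fluid inside its separatrix forever. When the flow is perturbed the separatrix breaks, and the vortex exchanges fluid with its surroundings. The resulting transport depends on how much fluid is captured and on how long it is held.

Weiss [2] introduced a Hamiltonian map for a periodically kicked Gaussian vortex and studied both questions by iterating it. The band of captured parcels narrowed very rapidly as the period $k$ decreased. The histogram of trapping times showed a sequence of steep exponentials merging into a shallow one, with slopes that seemed independent of $k$ and of the amplitude $A$. He conjectured that each steep exponential is associated with a periodic orbit in the chaotic layer.

In this paper we derive asymptotic formulas for the width of the band and for the position, weight, shape and slope of each exponential. They hold for the map itself, with no added small amplitude, genericity assumption or numerical input. Section II reviews earlier work and collects two tools. Section III states the results, which are proved in sections IV and V.

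## II. Maps Near the Identity

Fluid crosses a broken separatrix in lobes bounded by stable and unstable manifolds [3]. Rom-Kedar [4] approximated escape rates by combining lobe dynamics with the separatrix map [5, 6]. Chirikov and Shepelyansky [7] argued that diffusion across a chaotic layer gives a $t^{-1/2}$ survival law at intermediate times. These approaches take the splitting of the separatrix as an input, usually from a Melnikov integral.

That input is not available for the vortex map. For small $k$ the map is analytic and close to the identity, so the splitting is exponentially small [8, 9], and the general theory gives only upper bounds. Lazutkin [10] proposed finding such splittings by matching to an inner equation near a complex singularity of the unperturbed orbit. Gelfreich [11] completed this program for the standard map. It has since been carried out near saddle-centre bifurcations [12] and for generalized standard maps [13]. The resulting formulas contain a Stokes constant, and they give a lower bound only if this constant can be shown to be nonzero. Gelfreich and Sauzin [14] showed this for the Hénon map using a Borel transform.

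We use Lazutkin's matching strategy and a Borel-plane positivity argument in the spirit of [14]. The vortex map is not given in standard form, and its homoclinic orbit is known only as a quadrature. The singularities, the inner equation and its constant must therefore be found here.

Our first tool is Moser's normal form [15], in the uniform version of Fontich and Simó [9]. Let $F=\mathrm{id}+kV+O(k^2)$ be a real-analytic family of area-preserving maps, where $V$ has a saddle. For small $k>0$ there are real-analytic area-preserving coordinates near the saddle of $F$ in which

$$F(\xi,\eta)=(\xi e^{k\Lambda},\eta e^{-k\Lambda}),\qquad \Lambda=\Lambda(\xi\eta)=\lambda_k+O(\xi\eta).\tag{1}$$

The complex radius of this chart, and the bounds on the chart and its inverse, are independent of $k$.

The second tool concerns nearly periodic analytic functions. Write $\nabla G(s)=G(s+1)-G(s)$. Throughout, $C$ and $c$ denote positive constants independent of $k$.

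**Lemma.** *Let $G$ be an analytic vector function on the part specified below of a strip $|\mathrm{Re}\,s|\le\ell$, with $\ell\ge2$ fixed.*

*(a) Suppose that $G(0)=0$, and that $|G|\le m$ and $|\nabla G|\le\epsilon_0|G|$ for $|\mathrm{Im}\,s|\le L$, where $L\ge2$. If $\epsilon_0$ is small enough, independently of $L$, then $|G(s)|\le Cm\,e^{-3\pi(L-|\mathrm{Im}\,s|)/2}$.*

*(b) Suppose that $G=o(e^{2\pi r})$ and $\nabla G=O(r^je^{-\nu r})$ as $r=-\mathrm{Im}\,s\to\infty$, where $0<\nu<2\pi$. Then $G=\mathrm{const}+O(r^je^{-\nu r})$.*

*Proof.* Take $|\mathrm{Re}\,s_1|\le\frac12$ and $\mathrm{Re}\,s_2=0$. Integrate $G(s)[\cot\pi(s-s_1)-\cot\pi(s-s_2)]$ around a rectangle of unit width centred on $\mathrm{Re}\,s=\frac12\mathrm{Re}\,s_1$. Put its horizontal sides at heights $y_\pm$, at least one unit beyond the poles.

The bracket has period one. On the contour it is $O(\chi(y))$, where $\chi(y)=e^{-2\pi\,\mathrm{dist}(y,I)}$ and $I$ is the interval between $\mathrm{Im}\,s_1$ and $\mathrm{Im}\,s_2$. Hence

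$$|G(s_1)-G(s_2)|\le C\int_{y_-}^{y_+}\chi(y)\sup_{\mathrm{Im}\,s=y}|\nabla G|\,dy+C\sum_\pm\chi(y_\pm)\sup_{\mathrm{Im}\,s=y_\pm}|G|.\tag{2}$$

In both parts, the bound on $\nabla G$ extends estimates from $|\mathrm{Re}\,s|\le\frac12$ to the full width.

For (a), take $s_2=0$ and $y_\pm=\pm L$. By (2), the supremum $K$ of $|G|e^{3\pi(L-|\mathrm{Im}\,s|)/2}$ satisfies $K\le C\epsilon_0K+Cm$.

For (b), put $s_2$ below $s_1$ and let $y_-\to-\infty$. The right side of (2) is $O(r^je^{-\nu r})$ with $r=-\mathrm{Im}\,s_1$, uniformly in $s_2$. Now let $s_2\to-i\infty$. ∎

## III. Isolated Vortices

In the comoving frame the steady vortex is described by

$$\psi_0=g-y,\qquad g=Ae^{-x^2-y^2},\qquad \dot x=1+2gy,\qquad \dot y=-2gx.$$

With $p=x+iy$, the vortex map of [2] is

$$p\mapsto p\exp\!\big(-2iAk\,e^{-|p|^2}\big)+k.\tag{3}$$

Fix $A>A_c=\sqrt{e/2}$. The flow has one centre and one saddle. The saddle lies at $(0,-Y)$, where $2AYe^{-Y^2}=1$ and $Y>1/\sqrt2$. Its eigenvalues are $\pm\lambda$, with

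$$\lambda=\sqrt{2-Y^{-2}}.\tag{4}$$

A homoclinic loop surrounds the centre, and two outer separatrices extend to $x=\pm\infty$. Define

$$\kappa=\frac1{4Y^2},\qquad S(\zeta)=\frac{\zeta-\log(1+\zeta)}{\zeta^2}=\int_0^1\frac{v\,dv}{1+v\zeta}.$$

Since $S$ decreases and $S(0)=\frac12>\kappa$, there is one $\zeta_0>0$ with $S(\zeta_0)=\kappa$. Put

$$\rho=\int_{\zeta_0}^\infty\frac{d\zeta}{2\zeta(1+\zeta)\sqrt{\kappa-S(\zeta)}}.\tag{5}$$

**Theorem 1.** *There is a constant $\theta>16\pi^2/3$, independent of $A$ and given by (21), with the following property. For all small $k$, the stable and unstable manifolds that replace the loop cross transversally along exactly two primary homoclinic orbits. Each lobe has area*

$$\big(\theta/\pi+o(1)\big)\,e^{-2\pi\rho/k}.\tag{6}$$

Now choose lines $x=x_0$ and $x=x_1$ with the loop strictly between them. As in [2], the trapping time $\tau(y)$ is $k$ times the number of iterations needed to go from $(x_0,y)$ to $x\ge x_1$. On the outer separatrices $g<\sqrt\kappa<Y$, so $\dot x=2(\sqrt\kappa-g)(Y-g)>0$. Let $U$ be this velocity where the incoming separatrix crosses $x=x_0$, and set

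$$\varepsilon=\theta k^{-1}e^{-2\pi\rho/k}.$$

The limiting distribution is described by a random walk. Let $h_0$ be uniform on $(-1,0)$, let $\phi_1,\phi_2,\dots$ be independent uniform angles, and put $h_j=h_{j-1}-\sin\phi_j$. Condition on $h_1>0$, and define

$$N=\min\{j\ge2:h_j<0\},\qquad Z=-\frac1\lambda\sum_{j=0}^N\log|h_j|.$$

**Theorem 2.** *There are numbers*

$$T=\frac{2\pi\rho}{\lambda k}+\frac{\log k}{\lambda}+O(1),\qquad t_0=O(1),$$

*such that the captured set $\mathcal C=\{y:\tau(y)>5T/2\}$ has the following properties as $k\to0$.*

*(i) Its width $\sup\mathcal C-\inf\mathcal C$ is asymptotic to $\varepsilon/U$, and its measure is asymptotic to $\varepsilon/(\pi U)$.*

*(ii) Let $y$ be uniform on $\mathcal C$, and let $n+1$ be the integer nearest $\tau/T$. Then $\big(n,\ \tau-(n+1)T-t_0\big)$ converges in distribution to $(N,Z)$.*

*(iii) The limit satisfies, for every $n\ge2$,*

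$$\lim_{z\to\infty}\frac1z\log\mathbb P(N=n,\ Z>z)=-\lambda,\tag{7}$$

$$\mathbb P(N>n)=\frac1n\int_0^\infty\frac{1-J_0(u)^n}{u^2}\,du,\tag{8}$$

*where $J_0$ is the Bessel function. As $n\to\infty$, (8) is asymptotic to $\frac12\sqrt{\pi/n}$.*

## IV. Separatrix Splitting

### The loop in complex time

Let $\gamma(t)$ be the homoclinic solution with $x(0)=0$. Write $g=\sqrt\kappa(1+\zeta)$. On the streamline through the saddle,

$$y=\sqrt\kappa\,\zeta-Y,\qquad x^2+y^2=Y^2-\log(1+\zeta).$$

The left half of the loop is therefore $x=-\zeta\sqrt{S-\kappa}$. Since $\dot g=-2xg$,

$$t(\zeta)=\int_{\zeta_0}^\zeta\frac{d\zeta}{2\zeta(1+\zeta)\sqrt{S(\zeta)-\kappa}}.\tag{9}$$

The integral formula for $S$ shows that $\mathrm{Im}\,S<0$ when $\mathrm{Im}\,\zeta>0$. Thus (9) is analytic in the upper half-plane, with the root in the fourth quadrant. Its boundary values are as follows.

- On $(0,\zeta_0]$, $t$ runs along the real axis from $-\infty$ to $0$.
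- On $[\zeta_0,\infty)$, it runs along the imaginary axis from $0$ to $i\rho$.
- On $(-1,0)$, it runs along $\mathrm{Im}\,t=\pi/\lambda$ from right to left, because the residue at $0$ is $1/\lambda$.
- On $(-\infty,-1)$, $dt/d\zeta$ lies in the open first quadrant, so $t$ moves up and to the right from $i\rho$. Near $-1$ we have $S\sim-\log(1+\zeta)$. Hence $\mathrm{Re}\,t\to+\infty$, and a small half-circle around $-1$ contributes $o(1)$. This arc ends at $+\infty+i\pi/\lambda$.

In particular $\rho<\pi/\lambda$. By the argument principle, (9) maps the half-plane conformally onto the region bounded by these arcs. That region contains the half-strip $\mathrm{Re}\,t<0$, $0<\mathrm{Im}\,t<\pi/\lambda$.

Let $R(x,y)=(-x,y)$. The symmetries $\gamma(-t)=R\gamma(t)$ and $\gamma(\bar t)=\overline{\gamma(t)}$ now show that the only singularities of $\gamma$ in $|\mathrm{Im}\,t|\le\rho$ are $\pm i\rho$.

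To avoid logarithms in the estimates we use three variables,

$$X=(p,\tilde p,q)=(x+iy,\ x-iy,\ 2ig).$$

Letting $\zeta\to\infty$ in (9) gives

$$\gamma=(1/\sigma,\,0,\,1/\sigma)+O(1),\qquad\sigma=t-i\rho.\tag{10}$$

### The invariant manifolds

The drift and the kick extend to $\mathbb C^3$ as

$$D_aX=(p+a,\ \tilde p+a,\ qe^{-a(p+\tilde p)-a^2}),\qquad K_aX=(pe^{-aq},\ \tilde pe^{aq},\ q).$$

After a shift of $x$ by $k/2$, the map (3) becomes $F=D_{k/2}K_kD_{k/2}$, which satisfies $RFR=F^{-1}$. It is the symmetric splitting scheme for the quadratic field

$$V=\big(1-pq,\ 1+\tilde pq,\ -q(p+\tilde p)\big).$$

Suppose $1+|X|\le L$ with $kL$ small. Rescaling $X$ by $L$ shows that $F$ differs from the time-$k$ flow by $O(k^3L^4)$, and that $DF=I+k\,DV+O(k^2L^2)$. In particular $\lambda_k=\lambda+O(k^2)$.

Choose signs in (1) so that the loop leaves along $\xi>0$ and returns along $\eta>0$. Parametrize the unstable manifold by $\Gamma^u(t)=(\xi_0e^{\lambda_kt},0)$ in the chart, and extend it by $\Gamma^u(t+k)=F\Gamma^u(t)$.

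In the chart, a central difference gives $\dot\Gamma^u=V(\Gamma^u)+O(k^2)$. By hyperbolicity, such an approximate solution that stays near the saddle for all earlier times lies within $O(k^2)$ of the unstable manifold of the flow. For a suitable $\xi_0$, Gronwall's inequality then gives $\Gamma^u=\gamma+O(k^2)$. This holds on bounded horizontal segments in $|\mathrm{Im}\,t|\le\rho$ that start in the chart and stay away from $\pm i\rho$.

Shift $t$ by $O(k^2)$ so that $\Gamma^u(0)$ lies on $x=0$. The stable manifold is $\Gamma^s(t)=R\Gamma^u(-t)$, and the difference $\Delta=\Gamma^s-\Gamma^u$ vanishes at $t=0$. By uniqueness of linearizing parameters, $\Gamma^s(t)=(0,\eta_0e^{-\lambda_kt})$ in the chart.

We next approach the singularity. In the norm $\max(|p|,4|\tilde p|,|q|)$, (10) gives $\|DV(\gamma)\|\le(\frac94+O(|\sigma|))/|\sigma|$. Fix $\delta$ small and then $M$ large, and let $E=|\Gamma^u-\gamma|$. While $Mk\le|\sigma|\le\delta$ and $E\le\delta/|\sigma|$,

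$$E(t+k)\le\Big(1+\frac{5k}{2|\sigma|}\Big)E(t)+\frac{Ck^3}{|\sigma|^4}.$$

On a horizontal line with $\mathrm{Re}\,t\le10k$, the product of the factors from $\sigma'$ to $\sigma$ is at most $C|\sigma'/\sigma|^{5/2}$. Summing over the earlier steps $\sigma_j$ gives

$$E\le C|\sigma|^{-5/2}\Big(k^2+\sum_jk^3|\sigma_j|^{-3/2}\Big)\le\frac{Ck^2}{|\sigma|^3}.\tag{11}$$

Here $C$ does not depend on $M$, so the condition $E\le\delta/|\sigma|$ persists if $M$ is large. Thus (11) holds near $i\rho$ for $\mathrm{Re}\,t\le10k$ and $\mathrm{Im}\,t\le\rho-Mk$. The symmetries give the corresponding bounds near $-i\rho$ and for $\Gamma^s$.

Near $i\rho$, the product $p\tilde p$ is the same continuous branch of $\log(2iA/q)$ on both manifolds. Therefore

$$\tilde p=O\big(|\sigma|\log(1/|\sigma|)\big).\tag{12}$$

Put $d=\rho-|\mathrm{Im}\,t|$. On the rectangle $|\mathrm{Re}\,t|\le10k$, $d\ge Mk$, we have $|\Delta|\le C/k$. We also have $|\Delta(t+k)-\Delta(t)|\le(C/M)|\Delta(t)|$, since $DF-I=O(k/d)$. Part (a) of the Lemma gives

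$$|\Delta(t)|\le Ck^{-1}e^{-3\pi d/(2k)}.\tag{13}$$

This exponent is not sharp, but it makes all terms quadratic in $\Delta$ negligible.

### The inner equation

The behavior at distance $O(k)$ from the singularity is governed by

$$a(s+\tfrac12)=a(s-\tfrac12)\,e^{-a(s)}.\tag{14}$$

With $a=e^b/s$ this becomes

$$b(s+\tfrac12)-b(s-\tfrac12)+\frac{e^{b(s)}-1}{s}=\log\frac{s+\frac12}{s-\frac12}-\frac1s.\tag{15}$$

There is a unique formal solution $\sum_{j\ge1}b_js^{-2j}$, because $b_j$ enters at order $s^{-2j-1}$ with coefficient $1-2j$. The coefficients are real, and $b_1=-1/12$.

To construct a true solution, take the half-plane $\mathrm{Re}\,s\le12$ and remove the set $\mathrm{Re}\,s>-M$, $|\mathrm{Im}\,s|<M$. For even $m\ge4$, write $b$ as the sum of the formal terms with $2j<m$ and a remainder. Summing (15) from the left gives a fixed-point equation for the remainder. In the norm $\sup|s|^m|\cdot|$, its Lipschitz constant on bounded sets is at most

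$$\int_0^\infty(1+v^2)^{-(m+1)/2}\,dv+o(1)\le\tfrac23+o(1)\qquad(M\to\infty).$$

So a solution exists with remainder $O(s^{-m})$.

For uniqueness, consider two solutions that are $O(s^{-2})$ on a horizontal half-line extending to the left. Far along that line, the same summation bounds the supremum of $|s|^2$ times their difference by $\frac12+o(1)$ times itself. The solutions therefore coincide. Consequently $b$ is independent of $m$, has the full formal series as its asymptotic expansion, and satisfies $b(\bar s)=\overline{b(s)}$.

By (10)–(12), every sequence $k\to0$ has a subsequence along which $k\Gamma^u(i\rho+ks)$ converges locally uniformly in $\mathrm{Re}\,s<10$, $\mathrm{Im}\,s<-M$. The limit is $(P,0,Q)$, with $P,Q=1/s+O(s^{-3})$. Put $\hat Q(s+\frac12)=Q(s)e^{-P(s)/2}$. The limit of the map reads

$$P(s+\tfrac12)=P(s-\tfrac12)e^{-\hat Q(s)},\qquad \hat Q(s+\tfrac12)=\hat Q(s-\tfrac12)e^{-P(s)},$$

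and $\hat Q=1/s+O(s^{-3})$ as well. Apply the uniqueness argument to the larger of $|\log sP-b|$ and $|\log s\hat Q-b|$. It gives $P=\hat Q=a$, so the whole family converges.

By symmetry, the limit for $\Gamma^s$ has $-a(-s)$ in place of $a(s)$. Neither limit involves $A$. Define

$$\alpha=\log a,\qquad J(s)=b(-s)-b(s),\qquad r=-\mathrm{Im}\,s.$$

Then $\alpha'=-1/s+O(s^{-2})$, and (13) gives $J=O(re^{-3\pi r/2})$ for $|\mathrm{Re}\,s|\le9$.

### A nearly periodic Wronskian

The area form is $dx\wedge dy=(2i)^{-1}d\log p\wedge d\log q$. On the upper half of the rectangle, with a margin of size $k$ at its top and sides for Cauchy estimates, define

$$W=\begin{cases}\dot x^u\,\Delta y-\dot y^u\,\Delta x,&d\ge\delta/2,\\[4pt]\dfrac1{2i}\Big[\dfrac{\dot p^u}{p^u}\log\dfrac{q^s}{q^u}-\dfrac{\dot q^u}{q^u}\log\dfrac{p^s}{p^u}\Big],&d<\delta/2.\end{cases}$$

At $d=\delta/2$ the two expressions differ by $O(|\Delta|^2)$.

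In either chart $\det DF=1$. The matrix $DF$ transports $\dot\Gamma^u$ exactly, and it transports the difference of the manifolds up to a quadratic error. In the logarithmic chart, (12) shows that $F=\mathrm{id}+O(k/d)$ on polydiscs of fixed radius, so $D^2F=O(k/d)$. In that chart the tangent vector is $O(1/d)$ and the difference is $O(d|\Delta|)$. In the Cartesian chart $D^2F=O(k)$. Hence in both cases

$$|W(t+k)-W(t)|\le Ck|\Delta|^2\le Ck^{-1}e^{-3\pi d/k}.\tag{16}$$

Since $\log Q=\alpha(s+\frac12)+a(s)/2$, the function $2ikW(i\rho+ks)$ converges to

$$W_0(s)=\alpha'(s)J(s+\tfrac12)-\alpha'(s+\tfrac12)J(s)+O(|J|^2).$$

By (16), $\nabla W_0=O(e^{-3\pi r})$. Part (b) of the Lemma, applied to $e^{2\pi is}W_0$, defines a constant $\theta$ by

$$W_0=\theta e^{-2\pi is}+O(e^{-3\pi r}).\tag{17}$$

Now let $G=J/\alpha'+\frac12\theta s^2e^{-2\pi is}$. Dividing (17) by $\alpha'(s)\alpha'(s+\frac12)$ gives $G(s+\frac12)-G(s)=O(re^{-2\pi r})$. Also $G\to0$. Part (b) in the variable $2s$ yields $G=O(re^{-2\pi r})$, and so

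$$J=\tfrac12\theta s\,e^{-2\pi is}+O(e^{-2\pi r}).\tag{18}$$

### Positivity of the constant

Integrate $s^{2j-1}/(2\pi i)$ around $|s|=r$, against $b(s)$ on the left half and $b(-s)$ on the right half. The result tends to $b_j$ as $r\to\infty$. Since $J$ is odd, its derivative in $r$ is $\pi^{-1}(-ir)^{2j-1}J(-ir)$. Integrating from a fixed radius and using (18), we obtain

$$(-1)^jb_j=\frac{(2j)!}{(2\pi)^{2j+2}}\big(\theta+O(1/j)\big).$$

It follows that

$$B(v)=\sum_{j\ge1}\frac{(-4)^jb_j}{(2j-1)!}v^{2j-1}=\frac v3+\cdots$$

converges for $|v|<\pi$, and that

$$\lim_{v\uparrow\pi}(\pi-v)^2B(v)=\frac{\theta}{8\pi}.\tag{19}$$

Apply to (15) the formal Borel transform $s^{-n}\mapsto2^nu^{n-1}/(n-1)!$. It turns shifts by $\pm\frac12$ into factors $e^{\mp u}$, and products into convolutions over $[0,u]$. Setting $u=iv$ gives

$$B(v)\sin v=f(v)+\int_0^v(B+B_*),\qquad f=1-\frac{\sin v}v,\qquad B_*=\sum_{m\ge2}\frac{B^{*m}}{m!},$$

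where $B^{*m}$ is the $m$-fold convolution. Differentiate and use the integrating factor $\cot(v/2)$ to get

$$2\cos^2(v/2)\,B(v)=\int_0^v\cot(u/2)\,\big(f'(u)+B_*(u)\big)\,du.\tag{20}$$

Now $f'>0$ on $(0,\pi)$, and $B>0$ for small $v>0$. At a first zero of $B$ in $(0,\pi)$ the right side of (20) would be positive. Hence $B$ and $B_*$ are positive throughout $(0,\pi)$. By (19),

$$\theta=16\pi\int_0^\pi\cot(v/2)\,(f'+B_*)\,dv>16\pi\int_0^\pi\frac{f\,dv}{1-\cos v}\ge\frac{16\pi^2}3.\tag{21}$$

We integrated by parts and used the classical inequality $3\sin v\le v(2+\cos v)$.

### Return to real time

Define the Fourier coefficient

$$\beta(y)=k^{-1}\int_{iy}^{iy+k}W(t)e^{2\pi it/k}\,dt.$$

By (16), $|\beta'(y)|\le Ck^{-2}e^{-2\pi\rho/k}e^{-\pi(\rho-y)/k}$. The jump at the change of chart obeys the same bound. Integrating from $0$ to $\rho-rk$ and using (17) gives

$$2ik\,e^{2\pi\rho/k}\beta(0)=\theta+O(e^{-\pi r})+o(1).$$

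Letting $k\to0$ and then $r\to\infty$, we find $\beta(0)\sim\varepsilon/(2i)$.

The function $H=\lambda_k\xi\eta$ is conserved in the chart (1). Like $\psi_0-\psi_0(0,-Y)$, it is positive inside the loop, and the flow with streamfunction $H$ has velocity $\dot\Gamma^s$ on the stable manifold.

Set $\Psi(t)=H(\Gamma^u(t))$ for $\mathrm{Re}\,t$ near a large fixed $t_1$, where $\Gamma^u$ has returned to the chart. This function has exact period $k$, and we extend it periodically. It is analytic and bounded for $|\mathrm{Im}\,t|\le3\rho/4$. Its harmonics of order two and higher therefore sum to $O(e^{-3\pi\rho/k})$ for $|\mathrm{Im}\,t|\le4k$.

During the $O(1/k)$ iterations from $t=0$ to $t_1$, $\Delta$ grows by a bounded factor and $W$ changes by $O(|\Delta|^2)$. Expanding $H$ about $\Gamma^s$ gives $\Psi=W+O(|\Delta|^2+|\Delta||\dot\Delta|)$ there. By (13),

$$\Psi=W+O(k^{-3}e^{-3\pi\rho/k})\quad\text{on }[0,k].$$

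This determines the first harmonic of $\Psi$. The mean is determined by $\Psi(0)=0$. We conclude that

$$\Psi(t)=-\varepsilon\big[\sin(2\pi t/k)+o(1)\big],\qquad|\mathrm{Im}\,t|\le4k.\tag{22}$$

Thus $\Psi$ has two simple real zeros per period, and these are the primary homoclinic orbits. The coordinate $t'=-\lambda_k^{-1}\log(\eta/\eta_0)$ is conjugate to $H$, and along $\Gamma^u$ it equals $t+O(e^{-c/k})$. The lobe area is the integral of $|\Psi|\,dt'$ between consecutive zeros, which is asymptotic to $\varepsilon k/\pi$. This proves Theorem 1. ∎

## V. Trapping Times

### Successive circuits

Outside the loop, every streamline other than the separatrices runs from $x=-\infty$ to $x=+\infty$. Parcels starting a fixed distance from the incoming separatrix therefore have uniformly bounded trapping times when $k$ is small.

For a parcel starting near that separatrix, let $N$ now denote its number of circuits around the loop. Let $\varepsilon h_0,\dots,\varepsilon h_N$ be the values of $H$ during its passages by the saddle. The parcel first arrives with $\eta<0$, so it makes a circuit if $h_0<0$. Later it arrives with $\eta>0$, so it continues if $h_j>0$ and escapes if $h_j<0$.

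Pull $H$ back to the initial line by $O(1/k)$ iterations. The result has uniformly bounded derivatives. On the stable manifold its gradient is the rotated velocity of the time parametrization, which converges to the velocity of the flow. Hence

$$\varepsilon\,dh_0/dy=-U+o(1)\quad\text{for bounded }h_0.\tag{23}$$

Use $t=\lambda_k^{-1}\log(\xi/\xi_0)$ on leaving the saddle and $t'$ on arriving. Adjust $t_1$ to a multiple of $k$. The map $F^{2t_1/k}$ is uniformly bounded and analytic on a fixed neighbourhood of $(t,H)=(-t_1,0)$. For $|t+t_1|\le2k$ it has the form

$$H'=\Psi(t)+H\big(1+O(e^{-c/k}+|H|)\big),\qquad t'=t+2t_1+O(e^{-c/k}+|H|).\tag{24}$$

The values at $H=0$ were found in section IV. The coefficient of $H$ follows from area preservation.

Define $T=\lambda_k^{-1}\log(\lambda_k\xi_0\eta_0/\varepsilon)$, which has the expansion stated in Theorem 2. At a point of the chart with $\xi,\eta>0$ and $H=\varepsilon h$,

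$$t'-t=T-\lambda_k^{-1}\log h.$$

By (1), each iteration in the chart adds $k(1+O(H))$ to $t$.

Let $\phi_j=2\pi(t+t_1)/k$ at the first iterate of the $j$th circuit with $t\ge-t_1$, and put $\omega=2\pi/(k\lambda_k)$. Equations (22) and (24) give

$$h_j=h_{j-1}-\sin\phi_j+o(1),\qquad\phi_{j+1}=\phi_j+\omega\log h_j+\mathrm{const}+o(1)\pmod{2\pi}.\tag{25}$$

Likewise $\phi_1=\omega\log|h_0|+\mathrm{const}+o(1)$. These formulas are uniform when the $|h_j|$ lie in a compact subset of $(0,\infty)$. With the numbers of iterations held fixed the errors are analytic, so their first two derivatives are also $o(1)$.

Adding the passage times, we find for fixed $N\ge1$, in the same range,

$$\tau=(N+1)T+t_0-\lambda_k^{-1}\sum_{j=0}^N\log|h_j|+o(1).\tag{26}$$

The bounded number $t_0$ accounts for travel along the two outer separatrices. With error $O(1)$, (26) holds for any fixed $N\ge0$ whenever all the $\varepsilon|h_j|$ are small.

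### Independence of the phases

We follow intervals of initial conditions as they are stretched, in the manner of the standard pairs of [16]. Give $h_0$ Lebesgue measure on $(-2,0)$ and fix $n$. We claim that, apart from a set of measure $o(1)$, the parcels that begin an $n$th circuit fill disjoint intervals with these properties, uniformly:

1. The phase $\phi_n$ runs monotonically through one turn, up to $o(1)$.
2. The derivative $dh_0/d\phi_n$ is constant up to a factor $1+o(1)$.
3. The variables $h_0,\phi_1,\dots,\phi_{n-1}$ vary by $o(1)$.
4. The first two derivatives of $h_{n-1}$ with respect to $\phi_n$ are $o(1)$.

Suppose this holds for $n$. On each interval, $h_n=\mathrm{const}-\sin\phi_n+o(1)$ in $C^2$. Discard the points where $|h_n|<\delta_1$ or $|\cos\phi_n|<\delta_1$, which form a fraction $O(\sqrt{\delta_1})$. On the remaining part with $h_n>0$, (25) shows that $\phi_{n+1}/\omega$ has its first derivative in $\phi_n$ bounded away from zero and its second derivative bounded.

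Cut this part wherever the number of iterations to the next departure changes, and discard the boundedly many incomplete pieces. Each new piece has length $O(1/\omega)$ in $\phi_n$. On it $d\phi_n/d\phi_{n+1}$ is constant up to a factor $1+O(1/\omega)$, and the first two derivatives of $h_n$ in $\phi_{n+1}$ are $O(1/\omega)$. Since $\omega\to\infty$, letting $\delta_1\to0$ slowly proves the claim for $n+1$. The case $n=1$ follows in the same way from the formula for $\phi_1$.

Properties 1–3 show that each new phase is asymptotically uniform and independent of the earlier variables. By (25), the $h_j$, stopped at escape, converge in finite-dimensional distribution to the random walk of section III before conditioning. Each limiting $h_j$ has a density, so the probabilities of events defined by their signs converge too.

### Width and distribution

By (26), a parcel with $N\ge2$ has $\tau\ge3T-O(1)$. A parcel with $N\le1$ belongs to $\mathcal C$ only if $h_0$ or $h_1$ is $o(1)$. Together with (24), this places $\mathcal C$ in the range $-1-o(1)<h_0<o(1)$. It also shows that $\mathcal C$ differs from $\{N\ge2\}$ by a set of measure $o(1)$ in $h_0$.

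In the limit, every subinterval of $(-1,0)$ contains a positive measure of parcels with $h_1>0$. Their total measure is $\mathbb E(\sin\phi)^+=1/\pi$. With (23) this proves (i).

To prove (8), let $\Sigma_n=h_n-h_0$ for the unconditioned walk, and put

$$\mu_n=\min_{1\le j\le n}\Sigma_j,\qquad m_n=\min(0,\mu_n),\qquad m_0=0.$$

The measure of the event $h_1,\dots,h_n>0$ is $\mathbb E\mu_n^+=\mathbb E\mu_n-\mathbb Em_n$. Splitting off the first step gives $\mathbb E\mu_n=\mathbb Em_{n-1}$. Kac's formula [17] for independent, identically distributed, integrable steps states that $\mathbb Em_n=-\sum_{j\le n}\mathbb E\Sigma_j^-/j$. By symmetry of the steps, $\mathbb E\mu_n^+=\mathbb E|\Sigma_n|/(2n)$.

The characteristic function of one step is $J_0$, so

$$\mathbb E|\Sigma_n|=\frac2\pi\int_0^\infty\frac{1-J_0(u)^n}{u^2}\,du.$$

Dividing $\mathbb E\mu_n^+$ by the captured measure $1/\pi$ gives (8). The central limit theorem gives $\mathbb E|\Sigma_n|\sim\sqrt{n/\pi}$, and hence the stated asymptotic form.

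In particular $N$ is almost surely finite in the limit. The convergence for each fixed number of circuits, together with (26), now proves (ii).

### Slope of a peak

For the lower bound in (7), take $z$ large and require

$$-e^{-\lambda z}<h_0<0,\qquad\tfrac14<h_1,\dots,h_{n-1}<\tfrac12,\qquad-\tfrac12<h_n<0.$$

The step density $\nu(h)=\pi^{-1}(1-h^2)^{-1/2}$ is at least $1/\pi$ on $(-1,1)$. This event therefore has probability at least $c_ne^{-\lambda z}$, and on it $N=n$ and $Z>z$.

For the upper bound fix $0<\vartheta<1$, and let $I=[-\frac14,\frac14]$. Call a compactly supported function admissible if it lies in some $L^{a}$ with $a>1$, and outside $I$ lies in some $L^{a'}$ with $a'>2$. The density $\nu$ belongs to every $L^a$ with $a<2$, and it is bounded on $[-\frac12,\frac12]$.

Let $u$ be admissible. Young's inequality puts $\nu*u$ in some $L^{a'}$ with $a'>2$. Moreover, $\nu*u$ is bounded on $I$. Indeed, the part of $u$ inside $I$ meets only the bounded part of $\nu$, and Hölder's inequality applies to the part outside. Therefore $|h|^{-\vartheta}(\nu*u)$ is again admissible.

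Start from $|h|^{-\vartheta}\mathbf 1_{(-1,0)}$ and apply this operation $n$ times. The result is integrable, so $\mathbb E\prod_{j=0}^n|h_j|^{-\vartheta}<\infty$. Markov's inequality gives

$$\mathbb P(N=n,\ Z>z)\le C_{n,\vartheta}\,e^{-\vartheta\lambda z}.$$

Letting $\vartheta\to1$ proves (7) and completes Theorem 2. ∎

## VI. Discussion

These results confirm some of the observations in [2] and correct others for small $k$. The rapid narrowing of the captured band follows the law $k^{-1}e^{-2\pi\rho/k}$. The steep exponentials do share one slope, and it has a finite limit as $k\to0$. They do not come from different periodic orbits, however. The $n$th exponential consists of the parcels that make $n$ circuits, and all of them are delayed by the same stagnation point.

The slope does depend on the amplitude. By (4) it increases from $0$ to $\sqrt2$ as $A$ increases from $A_c$ to infinity. The dependence is weak away from the bifurcation: $\lambda\approx1.18$ at $A=2$, and $\lambda\approx1.27$ at $A=4$. The quantities that are exactly independent of $A$ are $\theta$ and the joint law of $N$ and $\lambda Z$.

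The shallow exponential tail does not persist as $k\to0$. The peaks move apart like $1/k$, and their weights obey (8). This gives a rigorous form, for the vortex map, of the diffusive law proposed in [7].

A formal Melnikov calculation uses only the coefficient $1/(2i)$ of $1/\sigma$ in $g$, and it gives (6) with $4\pi^2$ in place of $\theta$. By (21), the true exchange of fluid exceeds that estimate by a factor greater than $4/3$.

The order of limits matters. Theorem 2 takes $k\to0$ first, and only then lets $n$ or $z$ grow. It does not describe $\tau\to\infty$ at fixed $k$, where islands and cantori are expected to control the decay [18]. Nor have we estimated how small $k$ must be for the formulas to be accurate.
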